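# Ballot orderings of oriented graphs and multisets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Wang and Zhao constructed a bijection from ballot permutations to odd order permutations that preserves descents and peaks. We extend their theorem from the total order on $[n]$ to every oriented graph, by an explicit bijection that preserves every excursion of the height path up to reversal. Its special cases include their bijection, Foata's fundamental transformation, and a bijective form of the Grinberg–Stanley formula for Hamiltonian paths in tournaments. We deduce a multiset version of their theorem and a new equidistribution for ordinary ballot permutations. We also enumerate ballot permutations of a multiset, which they posed as an open problem.

## 1. Introduction

### Known results

A permutation is *ballot* if no prefix has more descents than ascents. Let $\mathcal B_n$ be the set of ballot permutations of $[n]$, and $\mathcal O_n$ the set of permutations of odd order. Bernardi, Duplantier and Nadeau [1] proved that $|\mathcal B_n|=|\mathcal O_n|=b_n$, where
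$$\sum_{n\ge 0} b_n\frac{z^n}{n!}=\sqrt{\frac{1+z}{1-z}}.$$

Spiro [10] conjectured that $\operatorname{des}$ on $\mathcal B_n$ is equidistributed with
$$\widetilde{\operatorname{exc}}(\sigma)=\sum_{C\text{ a cycle of }\sigma}\min(\operatorname{asc}C,\operatorname{des}C)$$
on $\mathcal O_n$, where ascents and descents of $C$ are counted cyclically. Wang and Zhao [13] proved this. A refinement proposed by Wang and Zhang was proved in [14].

The strongest result I know is the following. Let $\mathrm{PEAK}$ (respectively $\mathrm{cPEAK}$) be the set of pairs $(b,\{a,c\})$ such that $b$ is a peak (respectively cyclic peak) with neighbours $a,c$.

**Theorem (Lin–Wang–Zhao [9, Theorem 1.3]).** *There is a bijection $\Psi:\mathcal B_n\to\mathcal O_n$ taking $(\operatorname{des},\mathrm{PEAK})$ to $(\widetilde{\operatorname{exc}},\mathrm{cPEAK})$.*

Their construction also preserves maximal Dyck factors up to reversal. It relies on a strictly least letter at each stage, so it needs both transitivity and distinct letters. They asked whether ballot permutations of a multiset can be enumerated [9, Problem 5.1]. Sun repeated the question [12, Problem 5.3], and I know of no solution.

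In a separate line of work, Grinberg and Stanley [7] proved a formula that counts the Hamiltonian paths of a tournament as $\sum_{\mathcal C}2^{|\mathcal C|}$. Here $\mathcal C$ ranges over sets of vertex-disjoint directed odd cycles of length at least 3. Irving and Omar [8] gave a matrix proof. Theorem 1 below contains both this count and the Lin–Wang–Zhao theorem.

### Definitions

Let $G$ be an *oriented graph* on $[n]$, that is, a digraph without loops or 2-cycles. A step $(a,b)$ is

- an *ascent* if $a\to b$;
- a *descent* if $b\to a$;
- a *tie* otherwise, including when $a=b$.

The classical case is the transitive tournament $T_n$, in which $a\to b$ if and only if $a<b$.

The *heights* of a word $w=w_1\cdots w_k$ are $h_i=\operatorname{asc}(w_1\cdots w_i)-\operatorname{des}(w_1\cdots w_i)$. The word is *ballot* if all $h_i\ge0$. Let $\mathcal B(G)$ be the set of ballot orderings of the vertices.

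The word is an *arch* if $k\ge3$, $h_k=0$, and $h_i>0$ for $1<i<k$. We write $w^*$ for the reversal of $w$. The reversal of an arch is an arch. Let $\operatorname{Arch}(w)$ be the multiset of factors (consecutive subwords) of $w$ that are arches, each recorded up to reversal. The three-letter arches $abc$ are the peaks $(b,\{a,c\})$.

A cyclic word $C=(c_1\cdots c_k)$ has $k$ steps, including $(c_k,c_1)$. Its *drift* is $\delta(C)=\operatorname{asc}C-\operatorname{des}C$. Its arches are those of the bi-infinite periodic word, with occurrences counted modulo $k$. A step is *exposed* if it lies in no arch. Call $C$ **admissible** if either

- $C$ has no exposed tie and $\delta(C)$ is odd, or
- $C$ has an exposed tie and $\delta(C)\ge0$.

Let $\mathcal O(G)$ be the set of permutations of $[n]$ all of whose cycles are admissible. For such a permutation, $\operatorname{Arch}$ denotes the union over its cycles. All statistics are computed relative to $G$.

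### New results

**Theorem 1.** *For every oriented graph $G$ on $[n]$ there is an explicit bijection $\Psi_G:\mathcal B(G)\to\mathcal O(G)$ with*
$$\operatorname{Arch}(\Psi_G(\pi))=\operatorname{Arch}(\pi).$$
*In particular, $\Psi_G$ takes $(\operatorname{des},\mathrm{PEAK})$ to $(\widetilde{\operatorname{exc}},\mathrm{cPEAK})$. For $G=T_n$ it is the Lin–Wang–Zhao bijection. For the graph with no arcs it is Foata's fundamental transformation.*

Fixed points are always admissible. In a tournament, a longer cycle has no ties, and its drift has the parity of its length. So $\mathcal O(T)=\mathcal O_n$ for every tournament $T$, and we obtain the following.

**Corollary 2.** *The Lin–Wang–Zhao theorem holds with the order on $[n]$ replaced by any tournament $T$. In particular, every $n$-vertex tournament has exactly $b_n$ ballot orderings.*

The part $\operatorname{des}=0$ of this bijection sends Hamiltonian paths of $T$ to sets of disjoint directed odd cycles, each traversed forwards or backwards. This is the Grinberg–Stanley count.

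Next we allow repeated letters. The *content* of a word is its vector of letter multiplicities. Ballot words over $T_n$ are exactly the ballot multipermutations of [9]. A cyclic word is *primitive* if it is not a proper power.

**Theorem 3.** *Fix $G$, a content $\mathbf m$, and a multiset $\mathcal A$ of arches up to reversal. The following are equinumerous:*

1. *ballot words of content $\mathbf m$ with arch multiset $\mathcal A$;*
2. *multisets of admissible primitive cyclic words, with total content $\mathbf m$ and total arch multiset $\mathcal A$, in which no word of negative drift is repeated.*

The next theorem answers [9, Problem 5.1]. Let $n\ge2$ and $y_i=zx_i/(1-zx_i)$. With $e_k$ the elementary symmetric polynomial, put
$$\kappa(s)=1-\sum_{k=2}^n e_k(y_1,\dots,y_n)\sum_{i=1}^{k-1}t^is^{k-2i},$$
$$g_j(s)=y_j\prod_{i<j}\Bigl(1+\frac{ty_i}{s}\Bigr)\prod_{i>j}(1+sy_i)\qquad(1\le j\le n),$$
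$$g_0(s)=\prod_{i=1}^n(1+sy_i)-ty_n\,g_{n-1}(s).$$

**Theorem 4.** *The equation $\kappa(s)=0$ has exactly $n-2$ roots $\rho_1,\dots,\rho_{n-2}$ that are Puiseux series of positive order in $z$. Put $\rho_0=1$. Then, summing over all ballot words over $T_n$, including the empty word,*
$$\sum_w z^{|w|}\,t^{\operatorname{des}w}\prod_i x_{w_i}
=\frac{\det\bigl(g_j(\rho_i)\bigr)_{0\le i,j\le n-2}}{\kappa(1)\,\det\bigl(g_j(\rho_i)\bigr)_{1\le i,j\le n-2}}.$$

Finally, applying Corollary 2 to non-transitive tournaments gives a new equidistribution for the classical sets. Let $\operatorname{Pk}(\tau)=\{i:\tau_{i-1}<\tau_i>\tau_{i+1}\}$ be the set of peak *positions* in one-line notation.

**Theorem 5.** *For all $n$ and every set $\Lambda$,*
$$\#\{\pi\in\mathcal B_n:\operatorname{Pk}(\pi^{-1})=\Lambda\}
=\#\{\sigma\in\mathcal O_n:\operatorname{Pk}(\sigma)=\Lambda\}
=\frac{b_n}{n!}\,\#\{\tau\in\mathfrak S_n:\operatorname{Pk}(\tau)=\Lambda\}.$$

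**Methods and credit.** Contracting Dyck factors is the idea of [9]. Cancelling an even cycle against its reversal is used in [7]. The "shift" of Section 3 is the standard involution behind Carlitz–Scoville–Vaughan reciprocity [3]. We combine these through the Garsia–Milne involution principle [5], which removes the need for a least letter. I make no claim that $\Psi_G$ runs in polynomial time for general $G$.

## 2. Blocks

A *block* is either a single letter or a chain of arches, each starting at the position where the previous one ends. A block starts and ends at its minimum height, and its reversal is a block. When blocks are concatenated, the step from the last letter of one block to the first letter of the next is a *junction*.

**Lemma 6.** *Consider a finite or bi-infinite concatenation of blocks in which either no junction is a descent, or every junction is a descent. Then each arch lies inside one block, and the steps lying in no arch are exactly the junctions.*

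*Proof.* Suppose no junction is a descent, and let $(w_i,w_{i+1})$ be a junction. Then $h_j\ge h_{i+1}$ for all $j\ge i+1$.

Suppose an arch contains this junction and ends at position $q$. Its interior heights exceed $h_q$, while $h_q\ge h_{i+1}$. Hence $q=i+1$. But the last step of an arch is a descent, a contradiction.

The second case follows by reversal. Every step inside a block lies in an arch by definition. ∎

A *string* is a possibly empty sequence of blocks. It is *rising* if no junction is a descent, and *falling* if every junction is a descent. A string with at most one block is both.

A *ring* is a nonempty cyclic sequence of blocks. Rising and falling rings are defined in the same way, with the closing junction included. Thus a one-block ring has one junction, and no ring is both rising and falling.

A rising or falling ring is **bad** if it has an even number of blocks and none of its junctions is a tie. Otherwise it is **good**. Reversal interchanges bad rising rings and bad falling rings.

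**Lemma 7.** *Concatenation is a bijection from rising strings to ballot words, and from good rings to admissible cyclic words.*

*Proof.* By Lemma 6, the junctions can be recovered from the concatenation, so both maps are injective. A rising string is clearly ballot. In a rising or falling ring, the exposed steps are the junctions, and only they contribute to the drift. So such a ring is admissible exactly when it is good.

For surjectivity, let $w$ be a nonempty ballot word, or the periodic word of a cyclic word with nonnegative drift. Call a position $p$ *low* if $h_j\ge h_p$ for all $j\ge p$. In the finite case, the first and last positions are low. In the periodic case, the heights are bounded below on each right half-line, so low positions exist. They form a periodic set.

Let $p$ be low and not last. The next low position $q$ is the first position attaining $\min_{j>p}h_j$. Hence $h_q\ge h_p$, and $h_i>h_q$ for $p<i<q$.

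- If $q=p+1$, the step from $p$ to $q$ is an ascent or a tie.
- If $q>p+1$, then $h_q<h_{p+1}\le h_p+1$. So $h_q=h_p$, and $w_p\cdots w_q$ is an arch.

Cut at all steps of the first kind. This writes a ballot word as a rising string. An admissible cyclic word has at least one such step, since otherwise it would have drift 0 and no exposed tie. So it becomes a rising ring.

Finally, an admissible cyclic word of negative drift has odd drift and no exposed tie. Its reversal is therefore a rising ring whose junctions are all ascents, and the word itself is a falling ring. ∎

Inside a block, every arch begins with an ascent. Every ascent begins exactly one arch, which ends at the first return to its starting height. So a block has equally many ascents, descents and arches. By Lemmas 6 and 7,
$$\operatorname{des}\pi=|\operatorname{Arch}(\pi)|\quad(\pi\in\mathcal B(G)),\qquad
\widetilde{\operatorname{exc}}(\sigma)=|\operatorname{Arch}(\sigma)|\quad(\sigma\in\mathcal O(G)).\tag{1}$$

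## 3. Proof of Theorem 1

A *family* $\mathcal F$ is a set of blocks, each considered up to reversal, in which no letter occurs twice. By Lemma 7, each element of $\mathcal B(G)$ or $\mathcal O(G)$ determines a family. By Lemma 6, the family determines the arch multiset.

It therefore suffices to fix $\mathcal F$ and match rising strings with sets of good rings. On both sides, each member of $\mathcal F$ is used once, in either orientation.

Suppose $\mathcal F\neq\varnothing$. Among the first and last letters of its members, take the numerically smallest. Call the member containing it the *pivot*. We construct a bijection
$$\{\text{rising strings on }\mathcal F\}\longrightarrow\{(C,R)\},\tag{2}$$
where $C$ is a good ring containing the pivot and $R$ is a rising string on the remaining members.

### The shift

Let $(X,Y)$ be a pair of strings, not both empty, with one designated rising and the other falling. Its *shift* is defined as follows.

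- If $Y$ is nonempty and appending its first block to $X$ preserves the type of $X$, move that block to $X$.
- Otherwise, move the last block of $X$ to the front of $Y$.

In the second case $X$ is nonempty, and either $Y$ is empty or the junction between $X$ and $Y$ has the type of $Y$. So the shift preserves both types. It is an involution, because a second shift moves the same block back.

### Two partial involutions

A *state* is a triple $(P,Q,R)$ of strings that together use each member of $\mathcal F$ once, such that $P$ and $R$ are rising, $Q$ is falling, and $P$ contains the pivot. Write $v$ for the pivot as oriented in $P$. The *parity* of the state is the parity of the number of blocks in $Q$.

**The map $\alpha$** shifts $(Q,R)$. It is undefined exactly at the states $(P,\varnothing,\varnothing)$, which we call *initial*.

**The map $\beta$** uses the first applicable rule below.

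**Rule 1.** If the shift of $(P,Q)$ moves a block other than $v$, perform it.

This rule fails exactly when $P=Lv$ for some string $L$ and $vQ$ is falling. In that case, form the auxiliary pair $(vQ,Lv)$, with $vQ$ falling and $Lv$ rising. It contains two copies of $v$.

**Rule 2.** If the shift of $(vQ,Lv)$ moves neither copy of $v$, write its result as $(vQ',L'v)$ and pass to the state $(L'v,Q',R)$.

Both rules fail in exactly two situations:

- $Q=\varnothing$ and the ring $(Lv)$ is rising;
- $L=\varnothing$ and the ring $(vQ)$ is falling.

So the remaining states correspond bijectively to pairs $(C,R)$, where $C$ is a rising or falling ring containing the pivot and $R$ is a rising string on the other members. If $C$ has $r$ blocks, then $Q$ has no blocks when $C$ is rising and $r-1$ blocks when $C$ is falling.

**Rule 3.** If $C$ is bad, pass to the state corresponding to $(C^*,R)$.

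If $C$ is good, then $\beta$ is undefined and we call the state *terminal*.

**Lemma 8.** *The maps $\alpha$ and $\beta$ are parity-reversing involutions on their domains. All initial and terminal states are even.*

*Proof.* The claims about $\alpha$ and initial states are immediate.

Rule 1 pairs off the states to which it applies, since the reverse shift moves the same block, and that block is not $v$.

After Rule 2, the new $P$ ends in $v$ and $vQ'$ is falling. So Rule 1 still fails, and Rule 2 moves the same block back. Rules 1 and 2 each change the number of blocks of $Q$ by one.

Rule 3 pairs a bad rising ring, whose state is even, with a bad falling ring, whose state is odd because $r$ is even.

A good ring is either rising, or falling with $r$ odd. So terminal states are even. ∎

### The bijection

Start at an initial state and apply $\beta,\alpha,\beta,\alpha,\dots$ until the next move is undefined.

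Consider the finite graph on states whose edges are given by $\alpha$ and $\beta$. Each state meets at most one edge of each kind, and an initial state meets no $\alpha$-edge. Its component is therefore a path, possibly a single vertex, and the procedure traverses this path.

After each $\beta$-move the state is odd, so $\alpha$ is defined. Hence the procedure stops at a terminal state. By the same argument, applying $\alpha,\beta,\dots$ from a terminal state leads to an initial state. The two procedures are mutually inverse, which gives (2).

Now output $C$ and repeat with $R$, using the pivot of the remaining family. By induction on $|\mathcal F|$, this is a bijection from rising strings on $\mathcal F$ to sets of good rings on $\mathcal F$.

Taking all families together defines the bijection $\Psi_G$. It preserves $\operatorname{Arch}$, and hence peaks with their neighbours. By (1), it takes $\operatorname{des}$ to $\widetilde{\operatorname{exc}}$.

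**Example.** For the tournament $1\to2\to3\to1$, the ballot orderings are $123$, $231$ and $312$. All blocks are single letters. The first two orderings map to $(1)(2)(3)$ and $(1\,2\,3)$. For the third,
$$(312,\varnothing,\varnothing)\xrightarrow{\beta}(31,2,\varnothing)\xrightarrow{\alpha}(31,\varnothing,2)\xrightarrow{\beta}(1,3,2)\xrightarrow{\alpha}(1,32,\varnothing),$$
so its image is $(1\,3\,2)$.

### The two classical cases

Start from $(LvS,\varnothing,\varnothing)$. While $P$ does not end in $v$, the map $\beta$ moves its last block to $Q$, and $\alpha$ passes that block to $R$. We therefore reach $(Lv,\varnothing,S)$.

If $G$ has no arcs, all blocks are letters and this state is terminal. Thus $\Psi_G$ cuts the word after each right-to-left minimum and closes the pieces into cycles. This is a standard form of Foata's transformation [4].

If $G=T_n$, the blocks with more than one letter are the maximal Dyck factors of [9]. Let $a$ be the smallest end letter of any block. There are three cases.

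1. The letter $a$ is first in $v$. Then $L=\varnothing$, and the output is $((v),S)$.
2. The letter $a$ is last but not first in $v$, and $Lv$ has an odd number of blocks. The output is $((Lv),S)$.
3. Otherwise $(Lv)$ is a bad rising ring. Then $\beta$ gives $(v^*,L^*,S)$, and $\alpha$ shifts $(L^*,S)$ to some $(Q',R')$. The falling string $v^*Q'$ begins with $a$ and has an odd number of blocks, so it closes to a good falling ring. The output is $((v^*Q'),R')$.

In the notation of [9, §2], these are respectively the class $\mathcal{BP}^{(2)}$ together with Case I, the class $\mathcal{BP}^{(3)}$, and Case II. Their Case II compares the first letters of $L$ and $S$, and moves the block with the smaller one, reversed, to the front of the other string. That is precisely the shift of $(L^*,S)$. Hence $\Psi_{T_n}=\Psi$, and Theorem 1 is proved. ∎

**Remark.** The words "up to reversal" cannot be removed, even for $T_4$. The arch $143$ occurs in $(1\,4\,3)(2)\in\mathcal O_4$, but neither $2143$ nor $1432$ is ballot.

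## 4. Proof of Theorem 3

Give a word or cyclic word $w$ the weight
$$\operatorname{wt}(w)=\prod_i x_{w_i}\prod_{A\in\operatorname{Arch}(w)}u_A,$$
with one variable $u_A$ for each arch up to reversal. Let $B$ be the sum of the weights of all ballot words.

Form $G_{\mathbf m}$ by replacing each vertex $i$ with $m_i$ pairwise non-adjacent copies, which inherit the arcs of $G$. Forgetting the labels of the copies preserves step types. It therefore preserves the positions of arches, the ballot property and admissibility.

A word of content $\mathbf m$ has $\mathbf m!=\prod_i m_i!$ lifts to orderings of $G_{\mathbf m}$. If $\gamma$ is primitive and $\gamma^k$ has content $\mathbf c$, then $\gamma^k$ has $\mathbf c!/k$ lifts to a cycle on a prescribed set of copies. Its weight is $\operatorname{wt}(\gamma)^k$. So Theorem 1 for the graphs $G_{\mathbf m}$, together with the exponential formula, gives
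$$B=\exp\Biggl(\sum_{\gamma\text{ primitive}}\ \sum_{k\ge1:\ \gamma^k\text{ admissible}}\frac{\operatorname{wt}(\gamma)^k}{k}\Biggr).$$

The words $\gamma$ and $\gamma^k$ have the same periodic word, and $\delta(\gamma^k)=k\delta(\gamma)$. There are three cases.

- If $\gamma$ is not admissible, then no power of it is.
- If $\gamma$ is admissible with an exposed tie, then every power is admissible. This contributes the factor $(1-\operatorname{wt}\gamma)^{-1}$.
- If $\gamma$ is admissible without an exposed tie, then exactly the odd powers are admissible. Here $\gamma$ and $\gamma^*$ have equal weights and opposite nonzero drifts. Together they contribute $(1+\operatorname{wt}\gamma)/(1-\operatorname{wt}\gamma)$.

Hence, with both products over admissible primitive cyclic words,
$$B=\prod_{\delta(\gamma)\ge0}\frac1{1-\operatorname{wt}\gamma}\ \prod_{\delta(\gamma)<0}(1+\operatorname{wt}\gamma).$$
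Comparing coefficients proves the theorem. ∎

## 5. Proof of Theorem 4

We use the kernel method; see [2].

**The functional equation.** Let $W_j(s)$ be the generating function of nonempty ballot words ending in $j$, with $s$ marking the final height. Put $W=\sum_jW_j$. We want $1+W(1)$.

Write $\bar s=t/s$. Removing the final run of the letter $j$ gives
$$W_j(s)=y_j\Bigl(1+s\sum_{i<j}W_i(s)+\bar s\sum_{i>j}\bigl(W_i(s)-W_i(0)\bigr)\Bigr).$$
With $c_j=t\sum_{i>j}W_i(0)$, this becomes
$$\frac{W_j}{y_j}-s\sum_{i<j}W_i-\bar s\sum_{i>j}W_i=1-\frac{c_j}{s}.\tag{3}$$
We have $c_n=0$. Also $c_{n-1}=ty_n$, since a ballot word ending in $n$ at height 0 must be constant.

**The kernel.** Put
$$U_j=\prod_{i\le j}(1+\bar sy_i)\prod_{i>j}(1+sy_i).$$
Then
$$\frac{g_j}{y_j}+sg_j=U_{j-1},\qquad \frac{g_j}{y_j}+\bar sg_j=U_j\qquad(1\le j\le n).\tag{4}$$
In what follows, sums over $j$ are restricted to $1\le j\le n$. Telescoping (4) gives $(s-\bar s)\sum_jg_j=U_0-U_n$. Therefore
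$$U_0-s\sum_jg_j=\frac{sU_n-\bar sU_0}{s-\bar s}=\kappa(s),\tag{5}$$
where the last equality follows from $U_0=\sum_k e_ks^k$ and $U_n=\sum_k e_k\bar s^k$.

Define
$$\lambda_i=\frac{g_i}{y_i}-s\sum_{j>i}g_j-\bar s\sum_{j<i}g_j.$$
By (4), $\lambda_i-\lambda_{i+1}=U_i-U_i=0$. By (4) and (5), $\lambda_1=\kappa$. So multiplying (3) by $g_j$ and summing over $j$ gives
$$\kappa W=\sum_jg_j\,(1-c_j/s).$$
Using (5) and the values of $c_n$ and $c_{n-1}$, we obtain
$$\kappa(s)\bigl(1+sW(s)\bigr)=g_0(s)-\sum_{j=1}^{n-2}c_jg_j(s).\tag{6}$$
For $n=2$, setting $s=1$ finishes the proof.

**The roots.** Let $\ell=n-2\ge1$, and work over an algebraic closure of $\mathbb Q(t,x_1,\dots,x_n)$. Substitute $z=u^\ell$ and $s=u^nr$.

The $(k,i)$ term of $\kappa$ has order $k\ell+n(k-2i)$ in $u$. Since $i\le k-1$, this is at least $2(n-k)$. It is zero only when $k=n$ and $i=n-1$. Thus $r^\ell\kappa(u^nr)$ is a polynomial in $r$ whose coefficients are power series in $u$, and
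$$r^\ell\kappa(u^nr)\equiv r^\ell-t^{n-1}x_1\cdots x_n\pmod u.$$
Hensel's lemma gives $\ell$ roots $\rho_i=u^n(r_i+O(u))$, with distinct nonzero constants $r_i$.

Since $\kappa(s)=\kappa(t/s)$ and $s^\ell\kappa(s)$ has degree $2\ell$, the other roots are the $t/\rho_i$. These have negative order.

For $1\le i,j\le\ell$,
$$g_j(\rho_i)=t^{j-1}x_1\cdots x_j\,u^{\ell-2(j-1)}\bigl(r_i^{\,1-j}+O(u)\bigr).$$
Hence $\det(g_j(\rho_i))_{1\le i,j\le\ell}\ne0$, by the Vandermonde determinant.

**Elimination.** After multiplication by a fixed power of $s$, every series in (6) is a power series in $z$ with coefficients polynomial in $s$. We may therefore substitute $s=\rho_i$. So the right side of (6) vanishes at $\rho_1,\dots,\rho_\ell$.

In the matrix $(g_j(\rho_i))_{0\le i,j\le\ell}$, subtract $c_j$ times column $j$ from column 0, for each $j\ge1$. Column 0 becomes
$$\bigl(\kappa(1)(1+W(1)),\,0,\dots,0\bigr)^{\mathsf T}.$$
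Expanding along this column proves the formula. ∎

## 6. Proof of Theorem 5

Let $p_k$ be the power sums and $F_D$ the fundamental quasisymmetric functions in $x_1,x_2,\dots$. We use the alphabet $1'<1<2'<2<\cdots$, in which both $i'$ and $i$ have weight $x_i$.

For $\tau\in\mathfrak S_n$, let $K(\tau)$ be the generating function of sequences $f_1\le\cdots\le f_n$ in this alphabet, subject to the following rule. An equality $f_k=f_{k+1}$ of unprimed letters requires $\tau_k<\tau_{k+1}$, and an equality of primed letters requires $\tau_k>\tau_{k+1}$.

We use two published results.

- **Stembridge [11, §§2–3].** For fixed $n$, the series $K(\tau)$ depends only on $\operatorname{Pk}(\tau)$, and distinct peak sets give linearly independent series. The linear map $\theta:F_{\operatorname{Des}\tau}\mapsto K(\tau)$ is an algebra homomorphism. It sends $p_k$ to $2p_k$ for odd $k$ and to $0$ for even $k$.
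- **Gessel–Reutenauer [6].** The sum of $F_{\operatorname{Des}\sigma}$ over permutations of cycle type $\lambda$ is the generating function of multisets of primitive cyclic words whose lengths are the parts of $\lambda$. Primitive cyclic words of length $\ell$ have generating function $\frac1\ell\sum_{d\mid\ell}\mu(d)p_d^{\ell/d}$.

By linear independence, it suffices to prove
$$\sum_{\tau\in\mathfrak S_n}K(\tau)=(2p_1)^n,\qquad
\sum_{\pi\in\mathcal B_n}K(\pi^{-1})=\frac{b_n}{n!}(2p_1)^n=\sum_{\sigma\in\mathcal O_n}K(\sigma).\tag{7}$$

**All permutations.** Standardize a word in the primed alphabet by numbering its letters in increasing order. Number equal unprimed letters from left to right, and equal primed letters from right to left. Sorting the letters shows that the words with standardization $\pi$ have generating function $K(\pi^{-1})$. Summing over $\pi$ gives the first identity.

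**Ballot permutations.** Fix an unprimed word $w$ of length $n$ and content $\mathbf m$, and prime each letter independently with probability $1/2$. A tie $w_i=w_{i+1}$ becomes an ascent of the standardization exactly when the letter in position $i+1$ is unprimed. The other steps keep their types. So the ties are resolved by independent fair coins.

Let $q(w)$ be the probability that the result is ballot. Then
$$[\mathbf x^{\mathbf m}]\sum_{\pi\in\mathcal B_n}K(\pi^{-1})=2^n\sum_{w\text{ of content }\mathbf m}q(w).$$

Now take the graph $G_{\mathbf m}$ of Section 4, with $G$ transitive, and complete it to a tournament by orienting each missing edge independently and uniformly. The steps of any ordering use distinct pairs of vertices, so its ties are again resolved by independent fair coins. The expected number of ballot orderings is therefore $\mathbf m!\sum_wq(w)$.

By Corollary 2, every completion has exactly $b_n$ ballot orderings. So the coefficient above is $2^nb_n/\mathbf m!$, which is the coefficient of $\mathbf x^{\mathbf m}$ in $\frac{b_n}{n!}(2p_1)^n$.

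**Odd order permutations.** By Gessel–Reutenauer,
$$\sum_{n\ge0}\sum_{\sigma\in\mathcal O_n}F_{\operatorname{Des}\sigma}
=\exp\Biggl(\sum_{k\ge1}\ \sum_{d,j\text{ odd}}\frac{\mu(d)\,p_{kd}^{\,j}}{kdj}\Biggr).$$
Apply $\theta$. The terms with $k$ even vanish. Group the remaining terms by $r=kd$. Since $\sum_{d\mid r}\mu(d)=0$ for $r>1$, we are left with
$$\exp\Biggl(\sum_{j\text{ odd}}\frac{(2p_1)^j}{j}\Biggr)=\sqrt{\frac{1+2p_1}{1-2p_1}}=\sum_{n\ge0}\frac{b_n}{n!}(2p_1)^n.$$
This proves (7). ∎
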